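\documentclass[a4paper,11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb}
\usepackage{hyperref}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\En}{\mathcal{E}}
\newcommand{\MP}{\mathrm{MP}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\im}{Im}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\title{Freezing of $\beta$-ensembles in high dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We show that the $\beta$-ensembles of a positive line bundle over a compact
complex manifold of large dimension $n$ freeze at $\beta=n^{1+o(1)}$. For
$2\le\beta\ll n$ the Gram matrix of the points follows the Marchenko--Pastur
law, and the logarithm of its determinant is asymptotically $-1$ per point. For
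$\beta\gg n\log n$, and for Fekete points, it is asymptotically at least
$-\gamma$, where $\gamma$ is Euler's constant. This value comes from symplectic
lattices, and no separated configuration with nearly Poissonian pair correlation
does better.
\end{abstract}
\maketitle

\section{Background and setting}

Let $L$ be a holomorphic line bundle over a compact connected complex manifold
$X$ of dimension $n$, with a smooth metric $e^{-\phi}$ of positive curvature. We
give $X$ the K\"ahler metric $g$ defined by the curvature, normalized to be
Euclidean when $\phi=|z|^2$. Its normalized volume $\nu$ is the equilibrium
measure. Let $s_1,\dots,s_N$, $N=N_k$, be an orthonormal basis of $H^0(X,L^k)$
in $L^2(\nu)$.

\begin{definition}\label{def1}
The $\beta$-ensemble of order $k$ is the random configuration
$x=(x_1,\dots,x_N)$ with law
\[
 \frac1{Z_\beta}\,\|\det s_i(x_j)\|^\beta\,d\nu^N(x).
\]
A configuration that maximizes $\|\det s_i(x_j)\|$ is a Fekete configuration.
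\end{definition}

These processes join the determinantal case $\beta=2$ to the Fekete case
$\beta=\infty$. At large scales the two ends look alike. The points
equidistribute with respect to $\nu$ \cite{BBW,Berman14}, and the rate in the
Kantorovich--Wasserstein distance $W$ is $1/\sqrt k$. This rate is due to Lev
and Ortega-Cerd\`a \cite{LOC} for Fekete points, and to Carroll, Marzo,
Massaneda and Ortega-Cerd\`a \cite{CMMO} for $\beta\ge1$. We ask whether the
two ends are different phases at the microscopic scale.

For $n=1$ the ensemble is the two-dimensional one-component plasma, where this
is a well-known open problem \cite{Serfaty}. Simulations indicate freezing near
$\beta=140$ \cite{CLWH}. Recent work treats the fluid phase \cite{BL} and the
ground state \cite{OpenAI,MS}. For $n>1$ the interaction is not a sum over
pairs. Berman \cite{Berman18} described the microscopic limit for $\beta=2$ and
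raised the question of other $\beta$. We prove that freezing does occur in the
limit of large $n$, for all $(X,L,\phi)$ at once.

Let $K_k$ be the Bergman kernel, and let $e_y$ be the reproducing kernel at
$y\in X$ normalized to have norm one. It is defined up to a phase.

\begin{definition}
For $x\in X^N$ let $G=(\langle e_{x_j},e_{x_i}\rangle)_{i,j}$. We denote by
$\sigma_x$ the empirical distribution of the eigenvalues of $G$, and we put
\[
 \En(x)=\frac1N\log\det G\le0,\qquad \En_k^*=\max_{X^N}\En .
\]
\end{definition}

Since $\|K_k(y,y)\|/N\to1$ uniformly, we have
\begin{equation}\label{detgram}
 \|\det s_i(x_j)\|^2=N^N\exp\bigl(N\En(x)+o(N)\bigr)
\end{equation}
uniformly in $x$. Thus $-\En$ is the microscopic energy per point, and Fekete
configurations have $\En=\En_k^*+o(1)$. Here and below $o(\cdot)$ refers to
$k\to\infty$ with $X$ fixed, unless we say otherwise.

One might expect order to be of no use in high dimension. This is suggested by
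the decorrelation principle of Torquato and Stillinger \cite{TS}. Moreover, for
wide Gaussian pair potentials Cohn and de Courcy-Ireland \cite{CdCI} proved that
no configuration is asymptotically better than the Poisson process. The
determinant behaves differently because it also sees the phases of $G$, which
are symplectic areas. These phases reduce to signs on a lattice where the
symplectic form is integral.

\subsection{The Bergman kernel at the microscopic scale}\label{kernel}
Write $d_k$ for the distance of the metric $kg$. Around $p\in X$ take
holomorphic coordinates $\zeta$ and a frame with
$\phi=|\zeta|^2+O(|\zeta|^3)$, and call $z=\sqrt k\,\zeta$ a \emph{scaled
chart}. In it $kg$ tends to the Euclidean metric, $k\phi\to|z|^2$, and $N\nu$
tends to $\pi^{-n}$ times Lebesgue measure. We use two standard facts about the
kernel, see \cite{BSZ,Berndtsson,MM}. With the phases given by the frame,
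\begin{equation}\label{scaling}
 \langle e_w,e_z\rangle\longrightarrow
 \kappa(z,w):=e^{z\cdot\bar w-|z|^2/2-|w|^2/2}
\end{equation}
in $C^\infty$ on compact sets, uniformly in $p$. Moreover
\begin{equation}\label{decay}
 |\langle e_x,e_y\rangle|\le Ce^{-c\,d_k(x,y)}.
\end{equation}
By the Cauchy estimates, \eqref{decay} also holds for covariant derivatives.

Fix a large number $\ell$. A \emph{cell} is the cube $[-\ell,\ell]^{2n}$ in a
scaled chart, and its \emph{core} is the concentric cube with $\ell$ replaced by
$\ell-\sqrt\ell$. For large $k$ there are disjoint cells that cover a proportion
at least $1-1/\ell$ of $X$. To find them, cut $X$ into finitely many pieces
where $g$ is almost constant, and use a grid in each piece.

A sequence of configurations is \emph{separated} if $d_k(x_i,x_j)\ge c_0>0$ for
$i\ne j$. In that case only $O(N/\sqrt\ell)$ points lie outside the cores. By
Schur's test, a matrix whose entries obey \eqref{decay} has bounded norm, and
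the part of it that links different cores has a norm that tends to zero as
$\ell\to\infty$, uniformly for large $k$.

\subsection{Regularized determinants}
Write $\tau=\frac1N\Tr$. For $t>0$ put
\[
 \En_t(x)=\tau\log(t+G)=\int\log(t+\lambda)\,d\sigma_x(\lambda)\ge\En(x).
\]
Let $A:\C^N\to H^0(X,L^k)$ have columns $e_{x_j}$. Then $G=A^*A$ has the same
spectrum as $S=AA^*=\sum_je_{x_j}e_{x_j}^*$.

Two laws of mean one will compete. The first is the Marchenko--Pastur law
$\sigma_\MP$, with density $\frac1{2\pi}\sqrt{(4-\lambda)/\lambda}$ on $[0,4]$.
Let $q\in(0,1)$ solve $q^2=t(1-q)$. Then $\int(t+\lambda)^{-1}d\sigma_\MP=q/t$,
and integration in $t$ gives
\begin{equation}\label{FMP}
 F_\MP(t):=\int\log(t+\lambda)\,d\sigma_\MP=q-1-\log(1-q)\le-1+2\sqrt t.
\end{equation}
The second is the exponential law. We put
$F_{\exp}(t)=\int_0^\infty\log(t+\lambda)e^{-\lambda}d\lambda$. Then
$F_{\exp}(0)=-\gamma=-0.577\ldots$ and
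\begin{equation}\label{Fexp}
 F_{\exp}'(t)=e^t\int_t^\infty\frac{e^{-s}}s\,ds
 =\int_0^\infty\frac{e^{-st}}{1+s}\,ds\le\log\Bigl(1+\frac1t\Bigr).
\end{equation}

\section{Main result}

Put $\varepsilon_n=(2+\sqrt2\log(n+1))/\sqrt n$.

\begin{thm}\label{main}
For every $\varepsilon>0$ there is $a>0$, depending only on $\varepsilon$, such
that the $\beta$-ensembles of every $(X,L,\phi)$ of every dimension $n$ satisfy
the following.
\begin{itemize}
\item[(a)] If $2\le\beta\le an$, then almost surely, for all large $k$,
\[
 |\En(x)+1|\le\varepsilon\qquad\text{and}\qquad
 W(\sigma_x,\sigma_\MP)\le\varepsilon .
\]
\item[(b)] If $\beta\ge50n$, then almost surely
\[
 \liminf_{k\to\infty}\En(x)\ge-\gamma-\varepsilon_n-\frac{2n}\beta(\log\beta+3).
\]
\end{itemize}
\end{thm}

Take $\beta=n^\alpha$, and let first $k$ and then $n$ tend to infinity. For
$0<\alpha<1$ the energy and the spectrum do not depend on $\alpha$, and they
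agree with those of the determinantal process. As $\alpha$ crosses $1$, the
value of $\En$ jumps by at least $1-\gamma$. The spectrum jumps too. Indeed, if
$\En(x)\ge-0.6$, then \eqref{FMP} with $t=1/100$ gives
$W(\sigma_x,\sigma_\MP)\ge1/500$.

\begin{remark}
This is a transition in the limit $n\to\infty$, detected by the energy and the
spectrum. We do not prove that the free energy is singular for a fixed $n$, nor
that the points in (b) lie near a lattice. We also leave open where the change
takes place between $\beta\simeq n$ and $\beta\simeq n\log n$. By (b), it has
begun at $\beta=5n\log n$. The constant $\gamma$ is shown to be optimal in
Section~\ref{upper}, but only under a condition on the pair correlation.
\end{remark}

The theorem follows from two statements that do not involve $\beta$. The first
says that configurations which do better than $-1$ are extremely rare.

\begin{thm}\label{volume}
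For every $\varepsilon>0$ there is $a\in(0,\varepsilon)$, depending only on
$\varepsilon$, with the following property. For every $(X,L,\phi)$ and all large
$k$, the set
\[
 \{\En>-1+\varepsilon\}\cup\{\En\ge-1-a,\ W(\sigma_x,\sigma_\MP)>\varepsilon\}
\]
has $\nu^N$-measure at most $e^{-anN}$.
\end{thm}

The second says that they exist.

\begin{thm}\label{fekete}
For every $(X,L,\phi)$ of dimension $n$,
\[
 \liminf_{k\to\infty}\En_k^*\ge-\gamma-\varepsilon_n .
\]
\end{thm}

These are proved in Sections~\ref{fluid} and~\ref{crystal}.

\begin{proof}[Proof of Theorem~\ref{main}]
(a) Take $a$ from Theorem~\ref{volume}. Since $Z_2=N!$, Jensen's inequality
gives $Z_\beta\ge(N!)^{\beta/2}\ge(N/e)^{\beta N/2}$. By \eqref{detgram}, the
density of the ensemble is at most
\[
 \exp\Bigl(\frac{\beta N}2\bigl(\En(x)+1+o(1)\bigr)\Bigr).
\]
Hence $\{\En<-1-a\}$ has probability at most $e^{-aN+o(N)}$. As $\En\le0$ and
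$\beta\le an$, the set in Theorem~\ref{volume} has probability at most
$e^{-anN/2+o(N)}$. Both bounds are summable in $k$, so the Borel--Cantelli lemma
applies.

(b) Let $y$ be a Fekete configuration and $M=\|\det s_i(y_j)\|$. As in
\cite{LOC}, its Lagrange sections have pointwise norm at most one. In a scaled
chart at $y_j$, the $j$-th one is a holomorphic function $f$ with $|f(0)|=1$ and
$|f|\le e^{1/2+o(1)}$ on the unit ball. It vanishes at the other points. By
Jensen's formula its zeros satisfy $|z|\ge e^{-1/2-o(1)}$, so
$d_k(y_i,y_j)\ge1/2$ for $i\ne j$ and large $k$.

Let $r^2=2n/\beta\le1/25$, and let $B_j$ be the ball $|z|<r$ in the scaled chart
at $y_j$. These balls are disjoint. On their product,
$\|\det\|^\beta=|h|^\beta\exp(-\frac\beta2\sum_jk\phi(z_j))$ with $h$
holomorphic and $|h(0)|=M$. We apply the sub-mean value inequality to
$|h|^\beta$ and add up the $N!$ orderings of the balls:
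\[
 Z_\beta\ge M^\beta N!\Bigl(\frac{r^{2n}}{n!\,N}\,e^{-\beta r^2/2-o(1)}\Bigr)^N
 \ge M^\beta e^{-nN(\log\beta+2)} .
\]
The last step uses $n!\le n^n$ and holds for large $k$. By \eqref{detgram},
\[
 \mathbb P\Bigl(\En<\En_k^*-\frac{2n}\beta(\log\beta+3)\Bigr)\le e^{-nN+o(N)}.
\]
We conclude by the Borel--Cantelli lemma and Theorem~\ref{fekete}.
\end{proof}

\section{The disordered setting}\label{fluid}

To prove Theorem~\ref{volume} we let each point diffuse for a short time. The
vectors $e_{x_j}$ then become conditionally independent, and each is spread over
many directions. We first show that such vectors cannot beat the
Marchenko--Pastur law. We then show that the diffusion hardly changes the mean
of $\En_t$, unless it starts from a very small set.

\begin{prop}\label{indep}
Given $t,\varepsilon>0$, there are $t_0,\delta>0$ with the following property.
Let $v_1,\dots,v_N$ be random unit vectors in $\C^N$ that are independent given
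a $\sigma$-algebra $\mathcal F$. Assume that the matrices
$\rho_j=\E(v_jv_j^*\mid\mathcal F)$ satisfy $\Tr\rho_j^2\le\delta$, and let
$S=\sum_jv_jv_j^*$. Then
\[
 \E\,\tau\log(t+S)\le F_\MP(t)+\varepsilon .
\]
If in addition $\E\,\tau\log(t_0+S)\ge-1-\delta$, then
\[
 \E\,\tau\log(t+S)\ge F_\MP(t)-\varepsilon .
\]
\end{prop}

We replace the vectors by multiples of their covariances, one at a time. The
idea is related to Lindeberg's method, to the capacity bounds of Gurvits
\cite{Gurvits} and to the mixed characteristic polynomials of \cite{MSS}.

\begin{proof}
Let $r>0$ and $0<w\le1$. Let $B\ge r$ be a fixed Hermitian matrix, and let $v$
be a random vector with $\E vv^*=\rho$ and $\Tr\rho^2\le\delta$. Put
$\lambda=\Tr B^{-1}\rho$. By Jensen's inequality and $\log y\le y-1$,
\[
 \E\log\det(B+vv^*)-\log\det B\le\log(1+\lambda)\le w\lambda+w-1-\log w .
\]
By $\log(1+y)\ge y-y^2/2$ for $y\ge0$,
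\[
 \log\det(B+w\rho)-\log\det B\ge w\lambda-\frac\delta{2r^2}.
\]
For $J\subset\{1,\dots,N\}$ with complement $I$, put
$S_I=\sum_{i\in I}v_iv_i^*$ and $T_J=\sum_{j\in J}\rho_j$. We use the two
inequalities for each $j\in J$ in turn, conditioning on $\mathcal F$ and on the
other vectors. This gives
\begin{equation}\label{replace}
 \E\,\tau\log(r+S)\le\E\,\tau\log(r+S_I+wT_J)
 +\frac{|J|}N(w-1-\log w)+\frac\delta{2r^2}.
\end{equation}

Let $T=\sum_j\rho_j$, so that $\tau T=1$, and let $q$ be as in \eqref{FMP}. Take
$I=\emptyset$, $r=t$ and $w=q$. By concavity $\tau\log(t+qT)\le\log(t+q)$, and
$(t+q)/q=1/(1-q)$. So the right side of \eqref{replace} is at most
$F_\MP(t)+\delta/(2t^2)$. This proves the first claim.

For the second claim let $w$ be small, $t_0=w^2$ and $\delta=w^5$. Implied
constants will depend only on $t$. We use \eqref{replace} twice with $r=t_0$.
With $I=\emptyset$, the hypothesis yields $\E\,\tau\log(w+T)\ge-3w$. Hence
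$T'=(w+T)/(1+w)$ satisfies $\tau T'=1$ and $\E\,\tau\log T'\ge-4w$. Pinsker's
inequality, applied to the eigenvalues, reads
$(\tau|T'-1|)^2\le-2\tau\log T'$. Therefore $\E\,\tau|T-1|=O(\sqrt w)$.

Next let $J$ contain each index with probability $q$, independently of
everything else. Then $\E\,\tau(T_J-qT)^2\le\delta$, so
$\E\,\tau|T_J-q|=O(\sqrt w)$. Put $t_1=w^2+qw$. By the concavity of $\log\det$,
\[
 \tau\log(t_0+S_I+wT_J)\le\tau\log(t_1+S_I)+\frac w{t_1}\,\tau|T_J-q| ,
\]
and $w/t_1\le1/q$. Now \eqref{replace} and the hypothesis give
\begin{equation}\label{thinned}
 \E\,\tau\log(t_1+S_I)\ge q-1+q\log w-O(\sqrt w).
\end{equation}

It remains to pass from $S_I$ back to $S$. Let $p=t_1/t$, which is less than $1$
for small $w$. A determinant is affine in each summand of rank one, so
\[
 p^N\det(t+S)=\det(t_1+pS)=\sum_Ip^{|I|}(1-p)^{N-|I|}\det(t_1+S_I).
\]
Write the sum as an expectation over our random $I$, and apply Jensen's
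inequality. With \eqref{thinned} we obtain
\[
 \E\,\tau\log(t+S)\ge q-1+q\log\frac wp-(1-q)\log(1-q)-q\log q-O(\sqrt w).
\]
Since $w/p=t/(q+w)=q/(1-q)+O(w)$, the right side is $F_\MP(t)-O(\sqrt w)$. Both
claims hold once $w$ is small enough.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{volume}]
We claim that for all $t,\eta>0$, and all $a$ small enough in terms of $t$ and
$\eta$ only, the sets
\[
 \Omega_\pm=\{\En\ge-1-a,\ \pm(\En_t-F_\MP(t))>\eta\}
\]
have measure at most $e^{-2anN}$ for large $k$.

This implies the theorem. Indeed, take probability measures on $[0,\infty)$ of
mean one whose integrals of $\log(t+\lambda)$ tend to $F_\MP(t)$ for all
rational $t>0$. They are tight, and each limit point has the Stieltjes transform
of $\sigma_\MP$. So they converge weakly to $\sigma_\MP$, and also in $W$
because the means agree. Hence there are $\eta>0$ and a finite set of values of
$t$, both depending only on $\varepsilon$, such that
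$W(\sigma_x,\sigma_\MP)>\varepsilon$ forces $|\En_t-F_\MP(t)|>\eta$ for one of
these values. By \eqref{FMP}, one more small $t$ and a smaller $\eta$ take care
of $\{\En>-1+\varepsilon\}$. A union bound finishes the reduction.

To prove the claim, suppose that $\Omega=\Omega_\pm$ has measure larger than
$e^{-2anN}$. Let $t_0$ and $\delta$ be given by Proposition~\ref{indep} for $t$
and $\eta/2$. Pick $x$ uniformly in $\Omega$. Move its points independently by
the heat semigroup $e^{s\Delta}$ of $(X,kg)$ for the time $s=1/(\delta n)$, and
call the result $y$.

Given $x$, the vectors $e_{y_j}$ are independent. If $y_j'$ is a conditionally
independent copy of $y_j$, then
$\Tr\rho_j^2=\E(|\langle e_{y_j},e_{y_j'}\rangle|^2\mid x)$. In a scaled chart
at $x_j$, the law of $y_j$ tends to the Gaussian of variance $2s$ in each real
coordinate, uniformly in $x_j$. Since $|\kappa(z,w)|^2=e^{-|z-w|^2}$, we get for
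large $k$
\[
 \Tr\rho_j^2=(1+8s)^{-n}+o(1)\le\delta .
\]
So the proposition applies to $y$.

We now compare $x$ with $y$. For $r>0$,
\[
 d\log\det(r+AA^*)=2\operatorname{Re}\Tr\bigl(A^*(r+AA^*)^{-1}dA\bigr),\qquad
 \|A^*(r+AA^*)^{-1}\|\le\frac1{2\sqrt r}.
\]
Moving $x_j$ changes only the $j$-th column of $A$. By \eqref{scaling}, with a
suitable phase, that column moves at speed $1+o(1)$ with respect to $kg$. Thus
the gradient on $X^N$ satisfies
\begin{equation}\label{lip}
 |\nabla\En_r|^2\le\frac2{rN}.
\end{equation}
It is essential that this bound does not depend on $n$.

We use the dissipation of entropy, in the manner of Otto and Villani \cite{OV}.
Let $f_\xi$ be the density with respect to $\nu^N$ at time $\xi$. The entropy
$\int f_\xi\log f_\xi$ is nonnegative, is at most $2anN$ at time zero, and has
derivative $-\mathcal I(\xi)$, where
$\mathcal I(\xi)=\int|\nabla f_\xi|^2/f_\xi$. Integration by parts, the
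Cauchy--Schwarz inequality and \eqref{lip} give
\[
 |\E\,\En_r(y)-\E\,\En_r(x)|\le\sqrt{\frac2{rN}}\int_0^s\sqrt{\mathcal I(\xi)}\,d\xi
 \le\sqrt{\frac{4ans}r}=2\sqrt{\frac a{r\delta}} .
\]
Choose $a<\delta/2$ so small that the right side is less than
$\min(\delta,\eta)/2$ for $r=t$ and for $r=t_0$. Then
$\E\,\En_{t_0}(y)\ge-1-\delta$, and the proposition gives
$|\E\,\En_t(y)-F_\MP(t)|\le\eta/2$. Hence $|\E\,\En_t(x)-F_\MP(t)|<\eta$, which
contradicts the definition of $\Omega$.
\end{proof}

\section{The lattice setting}\label{crystal}

We turn to Theorem~\ref{fekete}. The next lemma spares us any estimate of the
smallest eigenvalues of $G$.

\begin{lemma}\label{greedy}
For all $x\in X^N$ and $t>0$ we have $\En_k^*\ge\En_t(x)-(2+o(1))\sqrt t$.
\end{lemma}

\begin{proof}
Let $B=\max_y\|K_k(y,y)\|=(1+o(1))N$. If $P$ is an orthogonal projection of rank
$j$, then $\int\|Pe_y\|^2\|K_k(y,y)\|\,d\nu=j$. So $\|Pe_y\|^2\ge j/B$ for some
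$y$. Take $N-r$ of the points, with Gram matrix $G_I$, and add $r$ points one by
one, each as far as possible from the span of the previous ones. This shows that
$e^{N\En_k^*}\ge r!\,B^{-r}\det G_I$. Expanding in principal minors,
\[
 \det(t+G)=\sum_It^{N-|I|}\det G_I\le e^{N\En_k^*}\sum_{r\ge0}\frac{(tNB)^r}{r!^2}
 \le e^{N\En_k^*+2\sqrt{tNB}}.\qedhere
\]
\end{proof}

For $h>0$ and a real symmetric matrix $Q$ consider the lattice
\[
 \Lambda=\bigl\{\sqrt\pi\,\bigl(hm+ih^{-1}(l+Qm)\bigr):\ m,l\in\Z^n\bigr\}
 \subset\C^n .
\]
It has covolume $\pi^n$, and the form $\pi^{-1}\im(\lambda\cdot\bar\mu)$ is
integral and unimodular on it. We choose $h$ and $Q$ by the averaging argument
of Buser and Sarnak \cite{BS}. If the entries $Q_{ij}$, $i\le j$, are
independent and uniform in $[0,1]$, then $Qm$ is uniform modulo $\Z^n$ for each
$m\ne0$. For a Schwartz function $f$, the mean of $\sum_{\lambda\ne0}f(\lambda)$
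is therefore
\[
 \sum_{m\ne0}h^n\int_{\mathbb R^n}f\bigl(\sqrt\pi(hm+iy)\bigr)dy
 +\sum_{l\ne0}f(i\sqrt\pi\,l/h),
\]
which tends to $\pi^{-n}\int_{\C^n}f$ as $h\to0$. For
$f=(1-|z|^2/n)^2e^{-|z|^2}$ the limit is $1/n$. So we can fix $\Lambda$ with
\begin{equation}\label{goodlattice}
 \sum_{\lambda\in\Lambda\setminus\{0\}}
 \Bigl(1-\frac{|\lambda|^2}n\Bigr)^2e^{-|\lambda|^2}\le\frac2n .
\end{equation}

\begin{lemma}\label{theta}
Let $\Gamma$ be the operator on $\ell^2(\Lambda)$ with matrix
$\kappa(\lambda,\mu)$, and let $t>0$. The diagonal entries of $\log(t+\Gamma)$
have a common value $F_\Lambda(t)$, and
\[
 |F_\Lambda(t)-F_{\exp}(t)|\le\sqrt{2/n}\,\log(1+1/t).
\]
\end{lemma}

\begin{proof}
The link with theta functions is classical, see \cite{Perelomov}, and we recall
it. The sign $\chi(\lambda)=(-1)^{m\cdot l}$ satisfies
$\chi(\lambda\pm\mu)=\chi(\lambda)\chi(\mu)e^{i\im(\lambda\cdot\bar\mu)}$. Hence
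\[
 \kappa(\lambda,\mu)=\chi(\lambda)\chi(\mu)\,c(\lambda-\mu),\qquad
 c(\lambda)=\chi(\lambda)e^{-|\lambda|^2/2}.
\]
The Riemann theta function of $\Lambda$ is a nonzero entire function with
$\theta(z+\lambda)=\chi(\lambda)e^{z\cdot\bar\lambda+|\lambda|^2/2}\theta(z)$.
So $u=|\theta|^2e^{-|z|^2}$ is $\Lambda$-periodic. Let $\langle\cdot\rangle$ be
the average over $\C^n/\Lambda$, and normalize by $\langle u\rangle=1$.

The function $\theta(z+w)\overline{\theta(z)}e^{-|z|^2-\bar z\cdot w}$ is
periodic in $z$ and holomorphic in $w$. Its derivatives in $w_b$ and in $z_b$
coincide, so its average does not depend on $w$. Taking $w=\lambda$ gives
$\langle u\,e^{z\cdot\bar\lambda-\bar z\cdot\lambda}\rangle=c(\lambda)$. By
unimodularity these exponentials are all the characters of $\C^n/\Lambda$. Thus,
after conjugation by the signs $\chi$, the Fourier transform turns $\Gamma$ into
multiplication by $u$. In particular $F_\Lambda(t)=\langle\log(t+u)\rangle$.

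We show that $u$ is almost exponentially distributed. We use Stein's method, as
Meckes \cite{Meckes} did for eigenfunctions of the Laplacian. Let
$v=\frac1n\sum_b|\partial_b\theta-\bar z_b\theta|^2e^{-|z|^2}$. Differentiation
gives
\[
 \frac1n\sum_b|\partial_bu|^2=uv,\qquad
 \frac1n\sum_b\partial_b\bar\partial_bu=v-u .
\]
By the second identity, $v$ has Fourier coefficients
$(1-|\lambda|^2/n)c(\lambda)$. So \eqref{goodlattice} says that
$\langle(v-1)^2\rangle\le2/n$.

For smooth $f$ we have $\sum_b\langle\bar\partial_b(f(u)\partial_bu)\rangle=0$,
that is,
\[
 \langle(uf'(u)+f(u))\,v\rangle=\langle uf(u)\rangle .
\]
Take $f(u)=(1-e^{-su})/(su)$ with $s>0$, and put $\psi(s)=\langle e^{-su}\rangle$.
We get $\langle ve^{-su}\rangle=(1-\psi(s))/s$. The left side is within
$\sqrt{2/n}$ of $\psi(s)$, and therefore
\[
 \Bigl|\psi(s)-\frac1{1+s}\Bigr|\le\sqrt{\frac2n}\,\frac s{1+s}.
\]
Finally, $\log y=\int_0^\infty(e^{-s}-e^{-sy})\,ds/s$ gives
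\[
 F_\Lambda(t)-F_{\exp}(t)=\int_0^\infty e^{-st}
 \Bigl(\frac1{1+s}-\psi(s)\Bigr)\frac{ds}s ,
\]
and the lemma follows from \eqref{Fexp}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{fekete}]
Fix $t$ and a large $\ell$, and take cells as in Section~\ref{kernel}. In each
core place the points of $\Lambda$, using the scaled chart. Since $\Lambda$ has
covolume $\pi^n$, the number $N'$ of points satisfies
$N(1-O(\ell^{-1/2}))\le N'\le N$. Complete them in any way to a configuration
$x\in X^N$. Each added point multiplies $\det(t+G)$ by at least $t$.

The first $N'$ points are separated. Up to an error of small norm, their Gram
matrix is block diagonal, with one block for each cell. By \eqref{scaling}, the
blocks converge to the compression $\Gamma_\ell$ of $\Gamma$ to the core. If
$\xi$ is a unit eigenvector of $\Gamma_\ell$ with eigenvalue $y$, Jensen's
inequality gives $\log(t+y)\ge\langle\log(t+\Gamma)\xi,\xi\rangle$. Summing over
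an eigenbasis, we see that $\log\det(t+\Gamma_\ell)$ is at least $F_\Lambda(t)$
times the size of the block. Hence $\liminf_k\En_t(x)$ is at least
$F_\Lambda(t)$, up to an error that vanishes as $\ell\to\infty$.
Lemmas~\ref{greedy} and~\ref{theta}, together with $F_{\exp}(t)\ge-\gamma$, give
\[
 \liminf_{k\to\infty}\En_k^*\ge-\gamma-\sqrt{2/n}\,\log(1+1/t)-2\sqrt t .
\]
It remains to take $t=1/n$.
\end{proof}

\section{The decorrelated setting}\label{upper}

We finish with a converse to Theorem~\ref{fekete}. It asks the pair correlation
to be nearly Poissonian when tested against one function,
\[
 P(r)=\Bigl(1-\frac{r^2}n\Bigr)^2e^{-r^2}+\frac{r^4-2r^2+n}{n^2}\,e^{-r^2}.
\]
Put
\[
 D(x)=\frac1N\sum_{i,j}P\bigl(d_k(x_i,x_j)\bigr)-2 ,
\]
where the terms $i=j$ are included. For independent points with law $\nu$, the
mean of $D$ tends to $2/n$.

\begin{thm}\label{decorrelated}
Let $0<\eta\le1$. A separated sequence of configurations with
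$\limsup_kD(x)\le\eta^2$ satisfies
\begin{equation}\label{upperEt}
 \limsup_{k\to\infty}\En_t(x)\le F_{\exp}(t)+\eta\Bigl(1+\log\frac1t\Bigr),
 \qquad0<t\le1 .
\end{equation}
In particular, $\limsup_k\En(x)\le-\gamma+2\eta\bigl(1+\log(1+1/\eta)\bigr)$.
\end{thm}

\begin{remark}
The bound \eqref{upperEt} is asymptotically attained by the lattices of
Section~\ref{crystal}. The symplectic Fourier transform exchanges the two terms
of $P$. So Poisson summation and \eqref{goodlattice} give
$\sum_{\lambda\in\Lambda}P(|\lambda|)-2\le4/n$, while $F_\Lambda\to F_{\exp}$ as
$n\to\infty$ by Lemma~\ref{theta}. We do not know whether $\limsup_kD$ tends to
zero with $n$ for Fekete configurations. If it does, their value of $\En$ tends
exactly to $-\gamma$.
\end{remark}

\begin{proof}[Proof of Theorem~\ref{decorrelated}]
The measures $\sigma_x$ are supported in a fixed bounded interval. It is enough
to bound $\int\log(t+\lambda)\,d\sigma$ for each weak limit $\sigma$ along a
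subsequence. Let $m(t)=\int(t+\lambda)^{-1}d\sigma$. We will show that
\begin{equation}\label{ode}
 1-t\,m(t)\le-t\,m'(t)+\eta/t,\qquad t>0 .
\end{equation}

Fix $t$ and take cells as in Section~\ref{kernel}. In this proof $o(1)$ is an
error that vanishes when $k\to\infty$ and then $\ell\to\infty$. Replace by zero
the columns of $A$ whose points are outside the cores. By separation, this
changes the normalized traces below and the sum defining $D$ by $o(1)$. Let
$w_j$ be the coordinate of a remaining point in the chart of its cell. For
$1\le b\le n$ let $A_b$ have the columns
\[
 \Bigl(\frac\partial{\partial\bar w_b}-\frac{w_b}2\Bigr)e_w\Big|_{w=w_j},
\]
and zero columns at the discarded points. Up to errors $o(1)$ in operator norm,
the matrices $G=A^*A$, $A^*A_b$ and $A_c^*A_b$ are block diagonal, with the
entries obtained by differentiating $\kappa$. For $z=w_i-w_j$ these are
$G_{ij}=\kappa(w_i,w_j)$ and
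\begin{equation}\label{entries}
 (A^*A_b)_{ij}=z_bG_{ij},\qquad
 (A_c^*A_b)_{ij}=(\delta_{bc}-z_b\bar z_c)G_{ij}.
\end{equation}

Put $G_1=\frac1n\sum_bA_b^*A_b$ and $S_1=\frac1n\sum_bA_bA_b^*$. Both act on
spaces of dimension $N$ and have normalized trace $1+o(1)$. By \eqref{entries},
the two terms of $P$ compute $\tau G_1^2$ and
$\tau S_1^2=n^{-2}\sum_{b,c}\tau|A_c^*A_b|^2$. Hence
\begin{equation}\label{defect}
 \tau(G_1-1)^2+\tau(S_1-1)^2\le\eta^2+o(1).
\end{equation}

Let $R=(t+G)^{-1}$ and $\widetilde R=(t+AA^*)^{-1}$. We claim that for each $b$
\begin{equation}\label{sumrule}
 t\,\tau(RA_b^*\widetilde RA_b)=\tau(RG)+o(1).
\end{equation}
Since $t\widetilde R=1-ARA^*$, the left side equals
$\tau(RA_b^*A_b)-\tau(RY^*RY)$ with $Y=A^*A_b$. We may evaluate it with the
block diagonal matrices \eqref{entries}. If $V$ is the diagonal matrix of the
$b$-th coordinates of the $w_j$, these satisfy
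\[
 Y=[V,G],\qquad A_b^*A_b=G-[V^*,Y],\qquad [V^*,R]=RY^*R .
\]
Thus $\tau(RA_b^*A_b)=\tau(RG)+\tau([V^*,R]Y)=\tau(RG)+\tau(RY^*RY)$, which
proves \eqref{sumrule}.

The trace on the left of \eqref{sumrule} is the normalized Hilbert--Schmidt
product of $\widetilde RA_b$ and $A_bR$. Bound it by the mean of their squared
norms, and average over $b$. Using $\|R\|,\|\widetilde R\|\le1/t$,
$\tau\widetilde R^2=\tau R^2$ and \eqref{defect}, we obtain
\[
 \tau(RG)\le\frac t2\bigl(\tau(\widetilde R^2S_1)+\tau(R^2G_1)\bigr)+o(1)
 \le t\,\tau R^2+\frac\eta t+o(1).
\]
In the limit this is \eqref{ode}.

We rewrite \eqref{ode} as $(e^{-t}m)'\le e^{-t}(-1/t+\eta/t^2)$ and integrate
from $t$ to $\infty$. By \eqref{Fexp},
\[
 m(t)\ge F_{\exp}'(t)-\eta\min(t^{-1},t^{-2}).
\]
The difference $\int\log(t+\lambda)\,d\sigma-F_{\exp}(t)$ tends to zero as
$t\to\infty$, so a second integration gives \eqref{upperEt}. For the last
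assertion take $t=\eta$, and note that \eqref{Fexp} gives
$F_{\exp}(\eta)\le-\gamma+\eta\bigl(1+\log(1+1/\eta)\bigr)$.
\end{proof}

\end{document}
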